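\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Lipschitz continuity with slow growth, without iteration]{Local Lipschitz continuity under slow growth:\\ a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleuteri-Marcellini-Mascolo-Perrotta on the local Lipschitz continuity of minimizers of energy integrals with slow growth. One directional derivative is compared with a paraboloid, and no iteration is needed. The exponent in the gradient bound is improved, except in a range of parameters in dimension two where we show that the bound originally stated is false, and correct it.
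\end{abstract}

\maketitle

\section{Prologue}

Let $u$ be a local minimizer of the energy integral
\begin{equation}\label{energy}
F(u)=\int_\Omega f(Du(x))\,dx,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $f$ is convex. At least formally, each directional derivative $w$ of $u$ solves the linear equation $\dv(D^2f(Du)Dw)=0$. If the eigenvalues of $D^2f(\xi)$ lie between $g_1(|\xi|)$ and $g_2(|\xi|)$, the \textit{ellipticity ratio} of this equation is controlled by $g_2/g_1$. In a \textit{nonuniformly elliptic} problem the ratio grows with $|Du|$, which is the very quantity to be estimated.

Gradient bounds in this setting go back to Marcellini, for $p,q$-growth \cite{M91} and for general growth with $g_1,g_2$ increasing \cite{M93}, \cite{M96}. Nearly linear growth was studied by Fuchs-Mingione \cite{FM}, and general integrands depending on $|\xi|$ by Marcellini-Papi \cite{MP}. Eleuteri-Marcellini-Mascolo-Perrotta \cite{EMMP} treated general \textit{slow growth}: $g_2$ is decreasing, while $f$ need not be radial, nor larger than a power $|\xi|^p$ with $p>1$. Their proof combines weighted Caccioppoli inequalities, a Moser iteration, a second iteration for an interpolation lemma, and an approximation with two successive limits. Eleuteri-Perrotta-Treu added lower order terms \cite{EPT1} and recently unified slow and fast growth \cite{EPT2}, again by a Moser iteration.

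Another approach is that of Beck-Mingione \cite{BM}, Bella-Sch\"affner \cite{BS} and, in the plane, Sch\"affner \cite{S}. They regard the linear equation as uniformly elliptic, with a ratio depending on $\|Du\|_{L^\infty}$, and keep track of this ratio in the local maximum estimate. For $n\ge3$ that estimate comes from a De Giorgi iteration; a further iteration on the radii then absorbs $\|Du\|_{L^\infty}$. For nonradial integrands these papers require a power $p>1$ from below.

Here we prove the theorem of \cite{EMMP}. We keep the idea of tracking the ratio, but use neither cut-off functions nor iterations. We work near one point, where $|Du|=M$ and around which $|Du|\le2M$, and with one derivative $w$, taken in the direction of the gradient at that point. We localize by subtracting a paraboloid from $w$. Then only gradients of size comparable to $M$ are involved, so that $g_1$ and $g_2$ act as constants. A first order differential inequality shows that $|Du|>M/2$ on a portion of the ball of order at least $(g_2(M)/g_1(M))^{-n/2}$, and the energy of this portion bounds $M$.

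The single devices have a history. Our Lemma \ref{level} is a quantitative form of the first lemma of De Giorgi \cite{DG}; its statement is not new, and for $n\ge3$ a better power of the ratio is obtained in \cite{BS} by a longer argument. Other routes to De Giorgi's theory are due to Tilli \cite{T}, who also replaces iteration by a differential inequality, and to Wang \cite{W}. The level set inequality that we use is classical in \textit{global} bounds for Dirichlet problems; see Stampacchia \cite{St}, Hartman-Stampacchia \cite{HS} and Ladyzhenskaya-Ural'tseva \cite[Ch.~2, \S5]{LU}. Truncation above a nonconstant barrier occurs, for instance, in Caffarelli-Chan-Vasseur \cite{CCV}, and the selection of a point by a weighted maximum is familiar from Schoen \cite{Sc}. The argument on circles for $n=2$ is adapted from \cite{S}. Our contribution is to combine these devices into an a priori estimate which, with all its details, takes about two pages.

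\section{Introduction and statement of the main results}\label{statements}

Throughout, $f:\R^n\to[0,+\infty)$ is convex and of class $\mathcal C^2$ for $|\xi|\ge t_0$. We take $t_0>0$, since $t_0=0$ can be replaced by $t_0=1$. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and monotonicity is not meant to be strict. The assumptions of \cite{EMMP} are that, for some continuous $g_1,g_2:[t_0,+\infty)\to(0,+\infty)$ and for all $t\ge t_0$, $|\xi|\ge t_0$,
\begin{equation}\label{H}
\left\{
\begin{aligned}
&g_1(|\xi|)\,I\le D^2f(\xi)\le g_2(|\xi|)\,I,\\
&t^\mu g_2(t)\ \text{decreases},\qquad t\,g_2(t)\ \text{increases},\\
&g_2(t)^{\kappa}\le C_1\,t^{2\beta}g_1(t),\\
&|\xi|^2g_2(|\xi|)\le C_2\,[1+f(\xi)]^\alpha,\\
&f(\xi)/|\xi|\to+\infty\quad\text{as }|\xi|\to\infty .
\end{aligned}
\right.
\end{equation}
Here $0\le\mu\le1$, $\frac1n<\beta<\frac2n$ and $\alpha>1$. Moreover $\kappa=\frac{n-2}{n}$ if $n\ge3$, while $\kappa$ is a fixed number in $(0,1-\beta)$ if $n=2$.

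A \textit{local minimizer} is a function $u\in W^{1,1}_{\rm loc}(\Omega)$, with $f(Du)\in L^1_{\rm loc}(\Omega)$, which minimizes $\int_{\Omega'}f(Dv)\,dx$ in $u+W^{1,1}_0(\Omega')$ for each open $\Omega'\Subset\Omega$. We fix concentric balls $B_\rho$ and $B_R\Subset\Omega$, with $0<\rho<R$, and write
\[
\E(u)=\frac1{(R-\rho)^n}\int_{B_R}\{1+f(Du)\}\,dx .
\]

\begin{theorem}[general slow growth]\label{main}
Let $f$ satisfy \eqref{H}, with
\begin{equation}\label{ab}
2-\mu-\alpha(n\beta-\mu)>0 .
\end{equation}
Then every local minimizer $u$ of \eqref{energy} belongs to $W^{1,\infty}_{\rm loc}(\Omega)$, and
\begin{equation}\label{estimate}
\|Du\|_{L^\infty(B_\rho)}\le C\,\E(u)^{\theta},\qquad
\theta=\frac{(2-\mu)\alpha}{2-\mu-\alpha(n\beta-\mu)},
\end{equation}
where $C$ depends only on $n,t_0,g_2(t_0),C_1,C_2,\alpha,\beta,\mu,\kappa$. In the exceptional case $n=2$, $\kappa>2\beta-1$, the exponent $\theta$ is to be replaced by
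\[
\theta'=\frac{2\alpha}{2-2\beta+\mu(1-\kappa)} .
\]
\end{theorem}

\begin{remark}
Outside the exceptional case this is \cite[Theorem 2.1]{EMMP}, with a constant independent of $\rho$ and $R$ (the dependence on $n,t_0,\kappa$ is tacit there). Our proof then gives even the smaller exponent $\theta/(2-\mu)$.

The exceptional case does not arise if $\beta\ge\frac23$, or if we are free to take $\kappa$ small. When it does arise, we prove the Lipschitz continuity under the same assumptions as \cite{EMMP}, but not the bound with the exponent $\theta$ stated there. This is unavoidable: by Example \ref{counter}, for every exceptional pair $\beta,\kappa$ that bound is false for some admissible $\alpha,\mu$. See also Remark \ref{N}.
\end{remark}

The proof uses \eqref{H} only to compare the ellipticity ratio with the energy, on one annulus at a time. Let
\[
d=\frac n2\quad\text{if }n\ge3,\qquad\qquad d=\frac12\quad\text{if }n=2 .
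\]

\begin{theorem}[ellipticity ratio and energy]\label{ratio}
Let $f$ satisfy \eqref{H}$_5$ and let $\sigma,K>0$. Assume that for every $t\ge4t_0$ there are $\ell(t)>0$ and $\Lambda(t)\ge1$ such that, whenever $t/3\le|\xi|\le3t$,
\begin{equation}\label{A}
\ell(t)\,I\le D^2f(\xi)\le\Lambda(t)\,\ell(t)\,I,\qquad
t^\sigma\Lambda(t)^d\le K\,[1+f(\xi)] .
\end{equation}
Then every local minimizer $u$ of \eqref{energy} satisfies
\begin{equation}\label{bound}
\|Du\|_{L^\infty(B_\rho)}\le\max\big\{4t_0,\ (cK\,\E(u))^{1/\sigma}\big\},\qquad c=c(n,\sigma).
\end{equation}
\end{theorem}

We use the Sobolev inequality $\|z\|_{L^{n/(n-1)}}\le\|Dz\|_{L^1}$ for compactly supported $z\in W^{1,1}$, the weak compactness criterion of de la Vall\'ee-Poussin, and the weak lower semicontinuity of convex integrals. We also need two classical qualitative facts, both used in \cite{EMMP} as well.

\begin{itemize}
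\item[(a)] \textit{Existence under the bounded slope condition} (\cite{HS}, \cite[Ch.~1]{G}). Let $h\in\mathcal C^1(\R^n)$ be strictly convex, let $B$ be a ball and let $\psi$ be smooth near $\overline B$. Then $\int_Bh(Dv)\,dx$ has a unique minimizer $v$ among the Lipschitz functions equal to $\psi$ on $\partial B$, and $\dv Dh(Dv)=0$ weakly.
\item[(b)] \textit{Difference quotients} (\cite[Sect.~8.1]{G}). Let $h\in\mathcal C^2(\R^n)$ with $D^2h>0$, and let $v$ be a Lipschitz weak solution of $\dv Dh(Dv)=0$ in $B$. Then $v\in W^{2,2}_{\rm loc}(B)$, and each directional derivative $w$ of $v$ is a weak solution of $\dv(D^2h(Dv)Dw)=0$.
\end{itemize}

Section \ref{examples} contains examples, which are not used in the proofs. Section \ref{levelsection} is devoted to a lemma on linear equations, and Section \ref{apriorisection} to the a priori estimate. The two theorems are proved in Section \ref{proofs}.

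\section{Examples}\label{examples}

\begin{example}
If $f(\xi)=|\xi|(\log|\xi|)^a$ for large $|\xi|$, with $a>0$, then \eqref{A} holds for large $t_0$ with $\Lambda(t)=c\log t$ and any $\sigma\in(0,1)$.

Suppose instead that $c^{-1}|\xi|^{p-2}I\le D^2f(\xi)\le c|\xi|^{q-2}I$ for $|\xi|\ge t_0$, where $1\le p\le q$. Two integrations along rays give \eqref{H}$_5$ and $|\xi|^p\le c[1+f(\xi)]$, with a constant depending on $f$. Thus \eqref{A} holds with $\Lambda(t)=ct^{q-p}$ and $\sigma=p-d(q-p)$. The condition $\sigma>0$ is the bound $\frac qp<1+\frac2n$ of \cite{M96}, \cite{EMMP} if $n\ge3$, and the bound $q<3p$ of \cite{S} if $n=2$.
\end{example}

\begin{example}[the exceptional case]\label{counter}
Let $n=2$ and $0<2\beta-1<\kappa<1-\beta$. We disprove \eqref{estimate} with the exponent $\theta$ by a barrier argument, in the spirit of those known for minimal graphs (see Finn \cite{Fi}). For $2\beta-1<\mu<1$ set
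\[
\alpha=2-\mu,\qquad\gamma=2\beta-1+\mu\kappa\in(0,1).
\]
Then \eqref{ab} holds and $\theta=\frac{2-\mu}{1+\mu-2\beta}$. As $\mu\to1$, the product $\theta(1-\frac\gamma2)$ tends to $\frac{3-2\beta-\kappa}{4-4\beta}<1$. We fix $\mu$ such that $\theta(1-\frac\gamma2)<1$.

In $\Omega=B_{1/3}(0)$, for $0<\varepsilon<1$, consider $\psi=\Phi(\phi)$, where
\[
\phi(x)=x_1(1+x_2^2),\qquad\Phi(0)=0,\qquad
\Phi'(s)=\Big(\frac3{\varepsilon^2+s^2}\Big)^{1/\gamma}.
\]
We have $1<|D\psi|<T$ in $\Omega$, for some $T=T(\varepsilon)$. Let $f(\xi)=G(|\xi|)$, where $G\in\mathcal C^1$, $G(t)=t^2/2$ for $t\le1$, and
\[
G''(t)=\gamma t^{-1-\gamma}+\min\{(t-T)_+,\,t^{-\mu}\}\qquad\text{for }t>1 .
\]
The eigenvalues of $D^2f$ are $G''(t)$ and $G'(t)/t$, with $t=|\xi|$, and $1+f(\xi)\ge|\xi|$. Hence \eqref{H} holds with $t_0=2$, $g_1(t)=\gamma t^{-1-\gamma}$, $g_2(t)=\frac3{1-\mu}t^{-\mu}$, and with $C_1,C_2$ independent of $\varepsilon$.

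We claim that $\psi$ is a subsolution in $\Omega^+=\Omega\cap\{x_1>0\}$. Let $\nu=D\phi/|D\phi|$ and let $\tau$ be a unit vector orthogonal to $\nu$. In $\Omega^+$ we have $1\le|D\phi|^2\le\frac43$ and
\[
\phi_{\nu\nu}=\frac{8x_2^2(\phi+x_1^3)}{|D\phi|^2}\ge0,\qquad
\phi_{\tau\tau}=\frac{2\phi\,(1-3x_2^2)}{|D\phi|^2}\ge\phi .
\]
Since $\Phi''(s)=-\frac{2s}{3\gamma}\Phi'(s)^{1+\gamma}$, with $t=\Phi'(\phi)|D\phi|\in(1,T)$ we find
\begin{align*}
\dv Df(D\psi)&=G''(t)\big(\Phi''|D\phi|^2+\Phi'\phi_{\nu\nu}\big)+\frac{G'(t)}t\,\Phi'\phi_{\tau\tau}\\
&\ge-\frac23\,\phi\,|D\phi|^{1-\gamma}+\frac{\phi}{|D\phi|}\ge0 .
\end{align*}

Let $u$ be given by (a), with $h=f$ and boundary datum $\psi$. By the Euler equation and convexity, $u$ is a local minimizer. By uniqueness it is odd in $x_1$, so that $u=\psi$ on $\partial\Omega^+$. Testing with $(\psi-u)_+$ and using the strict monotonicity of $Df$, we get $u\ge\psi$ in $\Omega^+$. Since $u(0)=0$,
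\[
\|Du\|_{L^\infty(B_{1/8})}\ge\Phi'(0)\ge\varepsilon^{-2/\gamma}.
\]
On the other hand $f(D\psi)\le2|D\psi|\le4\psi_{x_1}$, whence
\[
\int_\Omega f(Du)\,dx\le\int_\Omega f(D\psi)\,dx\le4\int_\R\Phi'(s)\,ds
=c(\gamma)\,\big(\varepsilon^{-2/\gamma}\big)^{1-\frac\gamma2}.
\]
As $\varepsilon\to0$, these two inequalities contradict \eqref{estimate} with $\rho=\frac18$ and $R=\frac14$.
\end{example}

\section{Level set lemma}\label{levelsection}

\begin{lemma}[level set]\label{level}
Let $a(x)$ be a bounded, measurable, symmetric, positive definite matrix on $B=B_r(x_0)$, and let $w\in W^{1,2}(B)$ be a weak solution of $\dv(aDw)=0$. Assume that $w\le2$ a.e., that $x_0$ is a Lebesgue point of $w$ with $w(x_0)=1$, and that
\[
I\le a\le\Lambda I\qquad\text{a.e. in }E=\{x\in B:\ w(x)>\tfrac12\}.
\]
Then $r^n\le c(n)\,\Lambda^d\,|E|$.
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1(0)$. For $k\ge0$ let
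\[
z_k=\big(w-\tfrac12-2|x|^2-k\big)_+,\qquad E_k=\{z_k>0\}\subset E .
\]
Since $w\le2$, the function $z_k$ has compact support in $B$, and we can test the equation with it. On $E_k$ we have $Dw=Dz_k+4x$, so that
\[
\int_{E_k}aDz_k\cdot Dz_k\,dx=-4\int_{E_k}ax\cdot Dz_k\,dx
\le4\,(\Lambda|E_k|)^{\frac12}\Big(\int_{E_k}aDz_k\cdot Dz_k\,dx\Big)^{\frac12}
\]
by the Cauchy-Schwarz inequality for the form $a$. With $L=4\sqrt\Lambda$ this gives $\int_B|Dz_k|^2dx\le L^2|E_k|$, and therefore
\begin{equation}\label{L1}
\int_B|Dz_k|\,dx\le L\,|E_k| .
\end{equation}
By the H\"older and Sobolev inequalities,
\[
y(k):=\int_Bz_k\,dx\le|E_k|^{\frac1n}\int_B|Dz_k|\,dx\le L\,|E_k|^{\frac{n+1}n}.
\]
In other words, $Y=(y/L)^{\frac1{n+1}}$ satisfies $Y(k)^n\le|E_k|$. Now $y(k)=\int_k^\infty|E_s|\,ds$, and $y(k)>0$ for $k<\frac12$ because $w(0)=1$. Thus $Y$ is positive and locally Lipschitz on $[0,\frac12)$, and almost everywhere in this interval
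\[
Y'(k)=-\frac{|E_k|}{(n+1)L\,Y(k)^n}\le-\frac1{(n+1)L}.
\]
Integrating, we obtain
\[
\frac1{2(n+1)L}\le Y(0)\le|E|^{\frac1n},
\]
that is, $1\le c(n)\Lambda^{n/2}|E|$. This proves the lemma for $n\ge3$.

For $n=2$ we get the better power $\Lambda^{1/2}$ from \eqref{L1} as follows. For a.e. $s\in(\frac18,\frac14)$ the trace of $w$ on the circle $\partial B_s$ is absolutely continuous. Its maximum is at least $w(0)=1$, by the weak maximum principle (test with $(w-\max_{\partial B_s}w)_+$ in $B_s$). Hence
\[
\frac38\le\max_{\partial B_s}z_0\le\int_{\partial B_s}\Big(|Dz_0|+\frac{z_0}{2\pi s}\Big)\,d\mathcal H^1 .
\]
We integrate in $s$ and use \eqref{L1} and $z_0\le\frac32$. The result is $\frac3{64}\le(L+2)|E|\le6\sqrt\Lambda\,|E|$.
\end{proof}

\section{A priori estimates}\label{apriorisection}

Let $\varphi_\varepsilon\ge0$ be an even mollifier supported in $B_\varepsilon(0)$. As in \cite{S}, we mollify the integrand and add a small power:
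\[
f_\varepsilon(\xi)=(f*\varphi_\varepsilon)(\xi)+\varepsilon|\xi|^2,\qquad0<\varepsilon\le t_0/2 .
\]
Then $f_\varepsilon$ is smooth, $D^2f_\varepsilon>0$, and $f_\varepsilon\to f$ locally uniformly as $\varepsilon\to0$. By Jensen's inequality, $f\le f_\varepsilon$. If \eqref{A} holds and $t\ge4t_0$, then $\varepsilon<t/6$, and by averaging we obtain
\begin{equation}\label{Aeps}
I\le\frac{D^2f_\varepsilon(\xi)}{\ell(t)+2\varepsilon}\le\Lambda(t)\,I\qquad\text{for }\ \frac t2\le|\xi|\le2t .
\end{equation}

\begin{lemma}\label{apriori}
Let $f$ be as in Theorem \ref{ratio}. Every Lipschitz weak solution $v$ of $\dv Df_\varepsilon(Dv)=0$ in $B_R$ satisfies \eqref{bound}, with $v$ in place of $u$.
\end{lemma}

\begin{proof}
We may assume that $U=\{x\in B_R:|Dv(x)|>4t_0\}$ has positive measure. Let $\delta(x)$ be the distance from $x$ to $\partial B_R$, and let
\[
S=\esssup_{U}\ \delta^n|Dv|^\sigma\in(0,+\infty).
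\]
Choose a Lebesgue point $x_0\in U$ of $Dv$ such that $M=|Dv(x_0)|$ satisfies $S\le2^{\sigma/2}\delta(x_0)^nM^\sigma$. Set $r=(1-2^{-\sigma/(2n)})\,\delta(x_0)$, so that
\begin{equation}\label{S}
S\le c(n,\sigma)\,r^nM^\sigma .
\end{equation}
In $B=B_r(x_0)\Subset B_R$ we have $\delta^n\ge2^{-\sigma/2}\delta(x_0)^n$. By the definition of $S$, it follows that $|Dv|\le2M$ a.e. in $B\cap U$. The same holds in $B\setminus U$, since $M>4t_0$.

Consider
\[
w=\frac{Dv(x_0)\cdot Dv}{M^2},\qquad a=\frac{D^2f_\varepsilon(Dv)}{\ell(M)+2\varepsilon}.
\]
By (b), $w\in W^{1,2}(B)$ and $\dv(aDw)=0$. Moreover $w(x_0)=1$ and $w\le2$. On $E=B\cap\{w>\frac12\}$ we have $M/2\le|Dv|\le2M$, hence $I\le a\le\Lambda(M)I$ by \eqref{Aeps}. We apply in turn \eqref{S}, Lemma \ref{level} and the second condition in \eqref{A}:
\[
S\le c\,r^nM^\sigma\le c\,M^\sigma\Lambda(M)^d\,|E|\le cK\int_E\{1+f(Dv)\}\,dx .
\]
Since $\delta\ge R-\rho$ in $B_\rho$, we conclude that $|Dv|^\sigma\le cK\,\E(v)$ a.e. in $B_\rho\cap U$.
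\end{proof}

\section{Proofs of the results of Section \ref{statements}}\label{proofs}

The use of (a) and the final convexity argument in the next proof follow \cite{EMMP}; here a single limit is enough.

\begin{proof}[Proof of Theorem \ref{ratio}]
For large $j$ the functions $u_j=u*\varphi_{1/j}$ are smooth near $\overline B_R$, and they converge to $u$ in $W^{1,1}(B_R)$. Choose $\varepsilon_j$ so small that $\int_{B_R}f_{\varepsilon_j}(Du_j)\,dx\le\int_{B_R}f(Du_j)\,dx+\frac1j$. Let $v_j$ be the Lipschitz minimizer in $B_R$ given by (a), with $h=f_{\varepsilon_j}$ and $\psi=u_j$. From $f\le f_{\varepsilon_j}$, the minimality of $v_j$ and Jensen's inequality we get
\[
\int_{B_R}f(Dv_j)\,dx\le\int_{B_R}f_{\varepsilon_j}(Du_j)\,dx\le\int_{B_{R+1/j}}f(Du)\,dx+\frac1j .
\]
The right hand side tends to $\int_{B_R}f(Du)\,dx$. By \eqref{H}$_5$, the criterion of de la Vall\'ee-Poussin and the Poincar\'e inequality for $v_j-u_j$, a subsequence of $v_j$ converges weakly in $W^{1,1}(B_R)$ to some $v\in u+W_0^{1,1}(B_R)$. Lower semicontinuity and Lemma \ref{apriori} give $\int_{B_R}f(Dv)\,dx\le\int_{B_R}f(Du)\,dx$ and
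\[
\|Dv\|_{L^\infty(B_\rho)}\le\max\big\{4t_0,\ (cK\,\E(u))^{1/\sigma}\big\}.
\]
By the minimality of $u$ and the convexity of $f$,
\[
\int_{B_R}f(Du)\,dx\le\int_{B_R}f\Big(\frac{Du+Dv}2\Big)dx\le\int_{B_R}\frac{f(Du)+f(Dv)}2\,dx .
\]
The last integral does not exceed the first, so equality holds throughout. Therefore, for a.e. $x$, the function $f$ is affine on the segment joining $Du(x)$ and $Dv(x)$. Since $D^2f(\xi)>0$ for $|\xi|>4t_0$, we have $Du=Dv$ a.e. where $|Du|>4t_0$. This proves \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify \eqref{A}. The letter $c$ denotes constants with the dependence allowed in the statement. Let $t\ge4t_0$ and $t/3\le|\xi|\le3t$. By \eqref{H}$_2$ the function $g_2$ decreases, and
\begin{equation}\label{g2}
\tfrac13\,g_2(t)\le g_2(|\xi|)\le3g_2(t),\qquad c^{-1}t^{-1}\le g_2(t)\le c\,t^{-\mu}.
\end{equation}
By \eqref{H}$_1$ and \eqref{H}$_3$, the first condition in \eqref{A} holds with
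\[
\ell(t)=c^{-1}t^{-2\beta}g_2(t)^\kappa,\qquad\Lambda(t)=3c\,t^{2\beta}g_2(t)^{1-\kappa}.
\]
Outside the exceptional case we have
\begin{equation}\label{Ld}
\Lambda(t)^d\le c\,t^{n\beta}g_2(t).
\end{equation}
For $n\ge3$ this is immediate, since $1-\kappa=\frac2n$. For $n=2$ and $\kappa\le2\beta-1$ it follows from $g_2(t)^{-\frac{1+\kappa}2}\le c\,t^{\frac{1+\kappa}2}\le c\,t^\beta$. By \eqref{Ld}, \eqref{g2} and \eqref{H}$_4$,
\[
\Lambda(t)^d\le c\,t^{n\beta-2}\,\big[t^2g_2(t)\big]^{1-\frac1\alpha}\big[|\xi|^2g_2(|\xi|)\big]^{\frac1\alpha}\le c\,t^{-\sigma}\,[1+f(\xi)],
\]
where
\[
\sigma=2-n\beta-(2-\mu)\Big(1-\frac1\alpha\Big)=\frac{2-\mu}\theta
\]
is positive by \eqref{ab}. Thus Theorem \ref{ratio} applies. Since $\E(u)\ge|B_1|$ and $2-\mu\ge1$, it gives
\[
\|Du\|_{L^\infty(B_\rho)}\le c\,\E(u)^{\frac\theta{2-\mu}}\le C\,\E(u)^\theta .
\]

It remains to treat the exceptional case. By \eqref{g2}, $\Lambda(t)^{1/2}\le c\,t^{1-\sigma}$, where now $\sigma=1-\beta+\frac\mu2(1-\kappa)=\alpha/\theta'>0$. So we only need a linear lower bound for $1+f$, with a controlled constant. By \eqref{H}$_2$ and \eqref{H}$_4$ we have $|\zeta|\le c[1+f(\zeta)]^\alpha$ for all $\zeta\in\R^n$. Let $m=1+f(\xi_0)$ be the minimum of $1+f$, and let $s=m/[1+f(\xi)]$. By convexity, $\zeta=(1-s)\xi_0+s\xi$ satisfies $1+f(\zeta)\le2m$. Hence $s|\xi|\le|\zeta|+|\xi_0|\le c\,m^\alpha$, and
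\[
t^\sigma\Lambda(t)^{\frac12}\le c\,|\xi|\le c\,m^{\alpha-1}[1+f(\xi)].
\]
Theorem \ref{ratio} applies with $K=c\,m^{\alpha-1}$. Since $m|B_1|\le\E(u)$, it gives \eqref{estimate} with the exponent $\alpha/\sigma=\theta'$.
\end{proof}

\begin{remark}\label{N}
For $n=2$ the Moser iteration in \cite{EMMP} is run with the Sobolev exponent $2/\kappa$, and it produces the number $N=\frac2{1-\kappa}>2$ in place of $n$. The corresponding statement, with $N\beta$ in place of $n\beta$ in \eqref{ab} and in $\theta$, is also covered by the proof above, for every $\kappa\in(0,1-\beta)$. It suffices to replace \eqref{Ld} by $\Lambda(t)^{1/2}\le\Lambda(t)^{N/2}\le c\,t^{N\beta}g_2(t)$.
\end{remark}

\end{document}
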